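# Strange attractors of two coupled classical spin oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider two damped classical spins with isotropic exchange $J$ in a static and a rotating field. For every damping $\Gamma>0$ and every $J<0$ we construct fields whose Poincaré map is arbitrarily close to the unimodal map $x\mapsto x-a+x^{-2}$. This proves the existence of strange attractors with SRB measures, of horseshoes, and of stable cycles with arbitrarily often doubled period. For $J>0$ almost every solution synchronizes. Strange attractors thus occur for suitable fields if and only if $\Gamma>0$ and $J<0$. The proof is entirely analytic.

# Introduction

A single damped spin in a circularly polarized field cannot be chaotic, because its motion reduces to a flow on a sphere [2]. Rumpf and Sauermann [1] studied the next simplest case, two such spins with isotropic exchange. They treated the local bifurcations of codimension 1 and 2 analytically and found a period doubling route to chaos numerically, at $\Gamma=0.1$. Chaos has since been reported for anisotropic dimers [3], antiferromagnetic spin torque oscillators [4] and dipolar coupled spins [5]. These studies also rest on numerical integration. We know of no proof of chaos, even of positive entropy, for the model of [1].

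Here we determine all pairs $(\Gamma,J)$ for which this model can have a strange attractor. We work near a codimension 2 point of [1], in fields which are strong compared with the exchange. There the equations become a pair of complex Riccati equations, a class whose Möbius structure is known from oscillator arrays [6]. These have closed solutions which run through a pole. The neglected terms matter only near the pole and can be collected into one correction map, much as in Nordmark's treatment of grazing impacts [7]. The main difficulty is the sign of this correction, which we obtain for all $\Gamma$ from an exact integral formula. The last step uses the theory of rank one attractors of Wang and Young [8], [9].

# Bifurcation analysis

In the rotating frame the unit vectors $\vec S_1,\vec S_2$ obey

$$-\dot{\vec S}_{1/2}=\vec S_{1/2}\times(\vec B-\vec\omega+J\vec S_{2/1})+\Gamma\,\vec S_{1/2}\times\big(\vec S_{1/2}\times(\vec B+J\vec S_{2/1})\big)\tag{1}$$

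with $\vec B=B_0\vec e_x+B_z\vec e_z$ and $\vec\omega=\omega\vec e_z$. Stereographic projection along the third axis of any right-handed orthonormal frame gives ([1], eq. (21))

$$\dot z_{1/2}=Q(z_{1/2})+J(i-\Gamma)(z_{1/2}-z_{2/1})\frac{1+z_{1/2}\bar z_{2/1}}{1+|z_{2/1}|^2},\tag{2}$$

$$Q(z)=\tfrac12(W_1-iW_2)z^2+W_3z-\tfrac12(W_1+iW_2),\qquad \vec W=(i-\Gamma)\vec B-i\vec\omega .$$

For $\Gamma>0$ the map $(\vec B,\vec\omega)\mapsto\vec W\in\mathbb C^3$ is bijective. Hence every complex quadratic polynomial $Q$ is realized by some fields in some frame.

Throughout this section $\Gamma>0$ and $J<0$. We choose the unit of time such that

$$2J(i-\Gamma)=e^{-i\phi},\qquad \cot\phi=\Gamma,\qquad 0<\phi<\pi/2,$$

and take

$$Q(z)=e^{-i\phi}(\varepsilon^{-1}z^2-z-\varepsilon\bar\mu),\qquad \varepsilon>0,\quad\mu\in\mathbb C .$$

Computing $\vec W\cdot\vec W$ and $|\vec W|^2$ shows that the fields are determined by

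$$B_0^2+\Big(B_z-\frac{\omega}{1+i\Gamma}\Big)^2=4J^2(1+4\bar\mu),\qquad |\vec W|^2=2\varepsilon^{-2}+1+2\varepsilon^2|\mu|^2 .\tag{3}$$

For $\mu=0$ this means $\omega=(1+\Gamma^2)B_z$ and $B_0^2=4J^2+\Gamma^2B_z^2$, which is the codimension 2 point A of [1].

Put

$$z_1=\varepsilon\bar\alpha,\qquad z_2=-\varepsilon\bar\beta,\qquad \sigma=\tfrac12(\alpha-\beta),\qquad v=\tfrac12(\alpha+\beta),\qquad N(\zeta)=\frac{\bar\zeta}{1+\varepsilon^2|\zeta|^2}.$$

Without any approximation, (2) becomes

$$\dot\alpha=e^{i\phi}\big[\alpha^2-\mu-\sigma-2\varepsilon^2v^2N(\beta)\big],\qquad \dot\beta=e^{i\phi}\big[-\beta^2+\mu+\sigma-2\varepsilon^2v^2N(\alpha)\big].\tag{4}$$

For $\varepsilon=0$ this system is holomorphic. With primes denoting derivatives with respect to the complex time $\theta=e^{i\phi}t$, it reads

$$\alpha'=\alpha^2-\mu-\sigma,\quad \beta'=-\beta^2+\mu+\sigma,\qquad\text{or}\qquad v'=2\sigma v,\quad\sigma'=\sigma^2-\sigma+v^2-\mu .\tag{5}$$

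The damping now enters only through the direction $e^{i\phi}$ of physical time.

**Closed solutions through a pole.** For bounded $\eta,\mu\in\mathbb C$, (5) has a solution $U(\theta,\eta)=(\alpha,\beta)$ with

$$-1/\alpha=\theta+O(\theta^2),\qquad \beta=-\tfrac12\log(-\theta)+\eta+O(\theta\log^2\theta).\tag{6}$$

It is holomorphic in $\eta$, $\mu$ and small $\theta\notin[0,\infty)$; see Appendix A. The divergence of (5) is $4\sigma-1$, and $(v^2)'=4\sigma v^2$. Liouville's formula, normalized by (6), therefore gives

$$\alpha'\beta_\eta-\beta'\alpha_\eta=4v^2e^{-\theta},\qquad\text{equivalently}\qquad \sigma'v_\eta-v'\sigma_\eta=2v^2e^{-\theta}.\tag{7}$$

Thus $(\theta,\eta)$ are local coordinates along these solutions. The next two statements are proved in the appendix.

**Lemma 1.** *Let $\mu=0$. There is a real $\eta_0$ such that $U_0=U(\cdot,\eta_0)$ is holomorphic on $\mathbb C\setminus[0,\infty)$. In the upper half plane $\operatorname{Im}\alpha>0$ and $\operatorname{Im}\beta>0$. On the negative axis $0<\sigma<v$, and $v\to0$ as $\theta\to-\infty$.*

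**Lemma 2.** *For large $T$ and real $|b|\le1$ put*

$$\Pi=e^{i\phi}(T+ib),\qquad\lambda=2\pi i/\Pi,\qquad\mu=\lambda(1+\lambda)/4 .\tag{8}$$

*There is $\eta_*$, holomorphic in $\Pi$ and tending to $\eta_0$ as $T\to\infty$, such that $U(\cdot,\eta_*)$ continues along the segments from $0$ to $\pm\frac35\Pi$ and*

$$U(\Pi/2,\eta_*)=U(-\Pi/2,\eta_*).$$

*There are constants $R,c>0$, independent of $T$, such that on these segments*

$$c/|\theta|\le|\sigma|,|v|\le1\qquad\text{for }|\theta|\ge R .\tag{9}$$

*The same bounds hold for $U_0$ on the line $e^{i\phi}\mathbb R$.*

For $b=0$ this is a closed orbit of physical period $T$ which passes through a pole. The nontrivial fixed point $\sigma=0$, $v^2=\mu$ of the limit system then has the imaginary eigenvalue $e^{i\phi}\lambda$, so we are on its Hopf line.

The coordinate systems at $\theta=\pm\Pi/2$ both straighten the vector field. They are therefore related by

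$$U(\theta+\Pi/2,\eta)=U\big(\theta-\Pi/2+s(\eta),\,h(\eta)\big),\qquad s(\eta_*)=0,\quad h(\eta_*)=\eta_* ,\tag{10}$$

with holomorphic $s$ and $h$. Comparing Jacobians by (7) gives $h_\eta(\eta_*)=e^{-\Pi}$. The other derivative decides whether chaos occurs. Let $s_T$ denote $s_\eta(\eta_*)$ for $b=0$.

**Lemma 3.** *As $T\to\infty$,*

$$s_T\to-6K,\qquad K=\int_0^{\infty e^{i\phi}}e^{-\theta}\,\frac{\sigma}{v}\,d\theta ,$$

*where the integral is taken along $U_0$. Moreover $\operatorname{Re}K>0$ and $\operatorname{Im}K>0$.*

*Proof.* Differentiating (10) in $\eta$, and using (5) and (7), we find

$$s_T=\frac{v_\eta}{v'}\Big(\frac\Pi2\Big)-e^{-\Pi}\,\frac{v_\eta}{v'}\Big(-\frac\Pi2\Big),\qquad \Big(\frac{v_\eta}{v'}\Big)'=-\frac{v}{\sigma^2}\,e^{-\theta}.$$

Integrate the second equation outwards from $\pm Re^{i\phi}$ and use (9). The second term of $s_T$ is $O(T^2e^{-(T/2)\cos\phi})$. By dominated convergence the first term tends to

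$$s_\infty=\lim_{\theta\to\infty e^{i\phi}}v_\eta/v',$$

evaluated for $\mu=0$, $\eta=\eta_0$.

For $\mu=0$ introduce

$$\Phi=v-\frac{(1-\sigma)^2}{v}=\frac{(\alpha-1)(\beta+1)}{v}.$$

By (5), $\Phi'=2v$. By (7),

$$\Phi'v_\eta-v'\Phi_\eta=\frac{\partial\Phi}{\partial\sigma}\,(\sigma'v_\eta-v'\sigma_\eta)=4(1-\sigma)v\,e^{-\theta}.$$

This identity has two consequences:

$$\frac{v_\eta}{v'}-\frac{\Phi_\eta}{2v}=\frac{1-\sigma}{\sigma v}\,e^{-\theta},\qquad \Big(\frac{\Phi_\eta}{2v}\Big)'=2\,\frac{1-\sigma}{v}\,e^{-\theta}.$$

The first expression tends to zero along the ray. At the pole $\Phi_\eta\to2$ and $1/v\to0$. Put $q=\sigma/v=-\frac12(1/v)'$. One partial integration gives

$$s_\infty=2\int e^{-\theta}(1/v-q)\,d\theta=-6\int e^{-\theta}q\,d\theta=-6K .$$

It remains to locate $K$. The function $P=q-1/v$ satisfies $P'=q'+2q$ and $P'+P=\Phi$. Hence

$$q''+3q'+2q=2v.$$

Since $q$ is bounded at $-\infty$,

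$$q(\theta)=\int_0^\infty k(r)\,v(\theta-r)\,dr,\qquad k(r)=2(e^{-r}-e^{-2r}).\tag{11}$$

By Lemma 1, $v(-\theta)$ is a Stieltjes function vanishing at infinity [10]. This means that

$$v(\theta)=\int_{[0,\infty)}\frac{d\nu(\ell)}{\ell-\theta}$$

for a nonzero positive measure $\nu$ with $\int d\nu/(1+\ell)<\infty$. Insert this and (11) into $K$. The triple integral converges absolutely. For each $\ell$ we turn the ray down to the positive axis and obtain

$$K=\int d\nu(\ell)\int_{-\infty}^{\infty}\frac{g(\xi)\,d\xi}{\ell-\xi-i0}=\int d\nu(\ell)\Big[\int_0^\infty\frac{g(\ell-r)-g(\ell+r)}{r}\,dr+i\pi g(\ell)\Big],$$

where

$$g(\xi)=\int_{\max(0,\xi)}^\infty e^{-r}k(r-\xi)\,dr=\begin{cases}\frac13e^{-\xi},&\xi\ge0,\\[2pt] e^{\xi}-\frac23e^{2\xi},&\xi<0.\end{cases}$$

We have $g(\xi)\ge\frac13e^{-|\xi|}$, with equality only for $\xi\ge0$. Therefore $g(\ell-r)>g(\ell+r)$ for all $\ell\ge0$ and $r>0$. Both parts of $K$ are positive. ∎

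Since $0<\phi<\pi/2$, it follows for every value of the damping that

$$c_T:=-\frac\pi4\operatorname{Re}(e^{-i\phi}s_T)\ \longrightarrow\ \frac{3\pi}{2}\operatorname{Re}(e^{-i\phi}K)>0 .\tag{12}$$

**Passage near the pole.** We now fix a large $T$ and restore $\varepsilon$. With a small $\rho>0$ and a bifurcation parameter $a$ we put

$$\varepsilon^2=\rho^3/c_T,\qquad b=\rho a .\tag{13}$$

Constants in the following estimates may depend on $T$. By (7), the exact equations (4) in the coordinates $(\theta,\eta)$ are

$$\begin{aligned}\dot\theta&=e^{i\phi}\Big[1-\tfrac12\varepsilon^2e^{\theta}\big(\beta_\eta N(\beta)-\alpha_\eta N(\alpha)\big)\Big],\\ \dot\eta&=-\tfrac12e^{i\phi}\varepsilon^2e^{\theta}\big(\alpha'N(\alpha)-\beta'N(\beta)\big).\end{aligned}$$

Write $\theta=e^{i\phi}(p+i\delta)$ with $|p|\le T/2$, where $\delta>0$ is of order $\rho$. Such a path keeps away from the cut, and $|\theta|$ is comparable to $|p|+\rho$. Near the pole, (6) and Cauchy's estimates give

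$$\alpha'=\theta^{-2}(1+O(\theta)),\qquad \beta'=O(1/\theta),\qquad \alpha_\eta,\beta_\eta=O(1),$$

$$N(\alpha)=-\bar\theta^{-1}\big(1+O(\theta)+O(\varepsilon^2|\theta|^{-2})\big).$$

Away from the pole all these quantities are bounded. Along the whole path, therefore,

$$\frac{d\delta}{dp}=O\Big(\frac{\varepsilon^2}{|\theta|}\Big),\qquad \frac{d\eta}{dp}=\frac{\varepsilon^2}{2(p+i\delta)^2(p-i\delta)}+O\Big(\frac{\varepsilon^2}{|\theta|^2}+\frac{\varepsilon^4}{|\theta|^5}\Big).\tag{14}$$

These bounds keep $\delta$ of order $\rho$ and $\eta$ near $\eta_*$ for the entire passage. We integrate from $p=-T/2$ to $T/2$ and evaluate the leading term by its residue at $p=i\delta$:

$$\Delta\delta=O(\rho^3\log(1/\rho)),\qquad \Delta\eta=-\frac{i\pi\varepsilon^2}{4\delta^2}+O(\rho^2).\tag{15}$$

Next (10) sends $(\theta,\eta)$ to $(\theta-\Pi+s(\eta),h(\eta))$. A further time $O(\rho)$, forward or backward, brings the orbit to the section $p=-T/2$ and changes $\delta$ and $\eta$ by $O(\rho^4)$. On this section we use coordinates $x>0$, $y\in\mathbb C$ defined by

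$$\delta=\rho x,\qquad \eta=\eta_*-\frac{i\pi\rho}{4c_T}\,y .$$

Combining (10), (13) and (15), the Poincaré map is

$$(x,y)\mapsto\Big(x-a+x^{-2}+\operatorname{Re}(C_Ty),\ \ e^{-Te^{i\phi}}(y+x^{-2})\Big)+O(\rho).\tag{16}$$

Here $C_T=-\pi e^{-i\phi}s_T/(4c_T)$, so that $\operatorname{Re}C_T=1$. The map is an embedding, being composed of flow maps and the change of coordinates (10).

The error estimate also holds for derivatives. To see this, replace $\bar\theta,\bar\eta,\bar\mu$ by independent complex variables, keeping $p$ real. Let $(a,x,\operatorname{Re}y,\operatorname{Im}y)$ range over a fixed complex neighbourhood of a compact real set, with $\operatorname{Re}x$ bounded away from zero. Then $p+i\delta$ and $p-i\delta$ stay in opposite half planes, with moduli comparable to $|p|+\rho$. So (14)–(16) hold unchanged for the holomorphic extension. Cauchy's estimates bound each derivative of the error by $O(\rho)$.

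Letting first $\rho\to0$ and then $T\to\infty$, we have proved the following.

**Theorem 1.** *Let $\Gamma>0$, $J<0$ and*

$$f_a(x)=x-a+x^{-2}.$$

*Let $a$, $x>0$ and $y\in\mathbb C$ range over given compact sets. Along the curve of fields defined by (3), (8) and (13), with $T$ large and then $\rho$ small, the Poincaré map of (1) is arbitrarily close to*

$$(x,y)\mapsto\big(f_a(x)+\operatorname{Re}(Cy),\,0\big),\qquad C=\frac{e^{-i\phi}K}{\operatorname{Re}(e^{-i\phi}K)},\tag{17}$$

*in the $C^3$ norm with respect to $(a,x,y)$.*

The map $f_a$ does not depend on $\Gamma$. The plus sign of its last term, which makes it unimodal, is the content of (12).

# Chaotic dynamics

By a *strange attractor* we mean an ergodic invariant probability measure of positive entropy which describes the time averages of a set of initial conditions of positive volume. An *SRB measure* has a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds.

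**Theorem 2.** *Fix $\Gamma\ge0$ and $J\in\mathbb R$. System (1) has a strange attractor for some $(B_0,B_z,\omega)$ if and only if $\Gamma>0$ and $J<0$. More precisely:*

1. *If $\Gamma>0$ and $J<0$, the fields for which there are two ergodic SRB measures, exchanged by permuting the spins, form a set which is not of Lebesgue measure zero. These measures are strange attractors. Their Lyapunov exponents have the signs $(+,0,-,-)$ and the sum $4\Gamma J$.*
2. *If $\Gamma>0$ and $J<0$, there is a hyperbolic horseshoe for an open set of fields. For every $n$ there is a curve of fields along which stable cycles occur that close after $1,2,4,\dots,2^n$ returns to the section.*
3. *If $\Gamma>0$ and $J>0$, then for all fields and almost all initial conditions $|\vec S_1-\vec S_2|=O(e^{-\gamma t})$ for every $\gamma<2\Gamma J$.*

**Volume and synchronization.** Put $m=\vec S_1\cdot\vec S_2$ and consider the volume

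$$dV=(1-m)^{-2}\,dS_1\,dS_2,$$

which is a constant multiple of $d^2z_1\,d^2z_2/|z_1-z_2|^4$. We compute the divergence of (1) with respect to $dV$.

The term $Q$ in (2) moves both spins by the same Möbius transformation and so preserves $dV$. The exchange precession preserves both area and $m$. The remaining term $\dot{\vec S}_{1/2}=\Gamma J(\vec S_{2/1}-m\vec S_{1/2})$ has area divergence $-4\Gamma Jm$ and gives $\dot m=2\Gamma J(1-m^2)$. Altogether

$$\operatorname{div}_V=-4\Gamma Jm+\frac{2\dot m}{1-m}=4\Gamma J .\tag{18}$$

This gives the sum of the exponents in part 1.

For $\Gamma J>0$ we use Rantzer's idea of an expanding density [11]. The set $\{|\vec S_1-\vec S_2|\ge r\}$ has volume $V=O(r^{-2})$. By (18), the initial conditions with $|\vec S_1-\vec S_2|\ge e^{-\gamma n}$ at time $n$ have volume $O(e^{(2\gamma-4\Gamma J)n})$. The Borel–Cantelli lemma proves part 3 at integer times. Between them the distance changes by a bounded factor, because the diagonal $\vec S_1=\vec S_2$ is invariant.

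A strange attractor would thus have to lie on the diagonal. There the flow is a Möbius flow and has zero entropy. For $J=0$ the flow is a product of two Möbius flows. For $\Gamma=0$ the solution is a uniform rotation about the initial $\vec S_1+\vec S_2$, composed with one about $\vec B-\vec\omega$, so all Lyapunov exponents vanish. This proves the "only if" statement.

**The limit map.** The map $f_a$ has a single critical point $x_c=2^{1/3}$, a nondegenerate minimum. Its Schwarzian derivative is negative, since

$$f_a'f_a'''-\tfrac32(f_a'')^2=-24x^{-5}-6x^{-8}.$$

The fixed point $x_f=a^{-1/2}$ has multiplier $1-2a^{3/2}$, so the first period doubling occurs at $a=1$. For $2^{-2/3}\le a\le1.3$ the interval $I=[1/2,5]$ is mapped into its interior.

Let $x_j=f_a^j(x_c)$. For $1.25\le a\le1.3$ we have $x_1=3\cdot2^{-2/3}-a\in(0.58,0.64)$ and $x_2>1.83$. Hence $dx_2/da=2x_1^{-3}-2>5$ and $f_a'(x_2)>0.6$. Therefore

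$$\frac{d}{da}(x_3-x_f)=-1+f_a'(x_2)\frac{dx_2}{da}+\tfrac12a^{-3/2}>2 .\tag{19}$$

At $a=1.25$ one has $x_3<0.881<0.894<x_f$. At $a=1.3$ one has $x_3>1>x_f$. So at some $a^*\in(1.25,1.3)$ the critical orbit lands on the repelling fixed point, and by (19) it does so transversally.

All cycles of $f_{a^*}$ are repelling. Indeed, preimages of $x_f$ accumulate at $0$ and at $\infty$. By Singer's theorem [12] a nonrepelling cycle would therefore attract $x_c$, which is impossible.

**Strange attractors.** We use the main theorem of [8] in the following form. Let $X$ be the product of $I$ and a closed disc, let $F_a:X\to I$ be a $C^3$ family, and put $f_a=F_a(\cdot,0)$. Assume that at $a=a^*$:

- (i) $f_{a^*}$ belongs to the Misiurewicz class $\mathcal M$ of [8]. By [9] this holds if $f_{a^*}(I)\subset\operatorname{int}I$, the Schwarzian derivative is negative, the critical points are nondegenerate, all cycles repel, and the forward orbits of the critical values stay away from the critical set.
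- (ii) Each critical value, and the continuation of that point with fixed itinerary, have different derivatives with respect to $a$.
- (iii) $\partial_yF_{a^*}\neq0$ at the critical points.

Then every family of embeddings $X\to X$ which is sufficiently $C^3$ close to $(F_a,0)$ has an SRB measure for a set of $a$ of positive measure.

Take $F_a=f_a(x)+\operatorname{Re}(Cy)$ on a disc so small that $F_a(X)\subset\operatorname{int}I$ for $a$ near $a^*$. Condition (i) has just been verified. Condition (ii) is (19), because $(f_{a^*}^2)'(x_1)\ne0$. Condition (iii) holds because $\operatorname{Re}C=1$. By Theorem 1 the conclusion applies to our Poincaré map.

This map is close to one of rank one and hence contracts all two-dimensional areas. Its other two exponents are therefore negative. An SRB measure without zero exponents has ergodic components which are again SRB measures, have positive entropy, and have basins of positive volume [13]. Suspending one of them gives a strange attractor of (1). On it $|\alpha|$ reaches the order $1/\rho$, whereas $|\beta|=O(\log(1/\rho))$. Permuting the spins thus gives a different attractor.

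The required closeness holds for an open set of $(T,\rho)$. By (8) and (13), the map $(T,\rho,a)\mapsto(\mu,\varepsilon)$ is a local diffeomorphism. The invariants $\vec W\cdot\vec W$ and $|\vec W|^2$ in (3) are linearly equivalent to $(B_0^2+B_z^2,\,B_z\omega,\,\omega^2)$, and $B_0\omega\ne0$ for small $\varepsilon$. So $(\mu,\varepsilon)\mapsto(B_0,B_z,\omega)$ is a local diffeomorphism as well. Fubini's theorem completes the proof of part 1.

**Horseshoes and doubled cycles.** This part does not depend on [8]. For $a=3$, the map $f_a$ sends $[0.5,0.62]$ monotonically over $[0.3,1]$, with slope of modulus greater than $7$. The map $f_a^2$ does the same for $[0.39,0.42]$, with slope of modulus greater than $20$. Both intervals lie inside $(0.3,1)$.

Multiply these intervals by a small $y$-disc. The corresponding branches of (17) satisfy the standard strip and cone conditions [14], which persist under $C^1$ small perturbations. By Theorem 1, system (1) has a horseshoe for an open set of fields.

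At $a=2^{-2/3}$ the critical point is fixed, and at $a^*$ its kneading sequence is $RLR^\infty$. The intermediate value theorem of kneading theory [15] yields superstable cycles of every period $2^n$ between these values. By Theorem 1, any finite number of them persist as stable cycles of (1). This proves part 2. ∎

# Summary

Two damped spins with isotropic exchange in a rotating field have strange attractors for suitable fields exactly when the coupling is antiferromagnetic, however weak or strong the damping is. The attractors constructed here lie close to the Hopf line of the nontrivial fixed points, near the codimension 2 point A of [1]. They are governed by the explicit map $x\mapsto x-a+x^{-2}$.

The construction is asymptotic. It gives no numerical thresholds for $T$ and $\rho$, and it does not certify the particular parameter values plotted in [1]. We obtain arbitrarily many doubled periods, but we do not prove Feigenbaum's scaling law for an infinite cascade.

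# Appendix

**A. Solutions with a pole.** With $w=-1/\alpha$, equations (5) become

$$w'=1+\tfrac12w+(\tfrac12\beta-\mu)w^2,\qquad \beta'=-\frac1{2w}-\beta^2-\tfrac12\beta+\mu .$$

Put $w=\theta(1+w_1)$ and $\beta=-\frac12\log(-\theta)+\eta+\beta_1$. Integration along rays gives

$$w_1=\frac1\theta\int_0^\theta\big[\tfrac12w+(\tfrac12\beta-\mu)w^2\big],\qquad \beta_1=\int_0^\theta\Big[\frac{w_1}{2\theta(1+w_1)}-\beta^2-\tfrac12\beta+\mu\Big].\tag{20}$$

Consider the unit ball of the norm $\sup\max(|w_1|/|\theta|,\,|\beta_1|/|\theta|^{1/2})$ on a slit disc of small radius $r_0$. The right-hand sides of (20) map this ball into itself, with Lipschitz constant $O(r_0^{1/2})$. The fixed point is holomorphic in $\theta,\eta,\mu$. Inserting it into (20) gives (6).

**B. The slow region.** Here $\mu$ is either zero or given by (8). The construction is uniform as $\mu\to0$, in the spirit of Glutsyuk's confluence of invariant manifolds at a saddle-node [16]. Constants $c,C$ in the rest of the appendix depend only on $\phi$.

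Let

$$u(\tau)=\frac{1-e^{4\mu\tau}}{\mu},\qquad \Pi'=\frac{\Pi}{1+\lambda}=\Pi+O(1),$$

so that $u$ has period $\Pi'$. Let $D$ be the set of points at distance greater than $L$ from all half lines $n\Pi'+[0,\infty)$, $n\in\mathbb Z$. For $\mu=0$ we put $u=-4\tau$ and keep only $n=0$.

We choose $L$ large and then $T$ large. Then $D$ is simply connected and invariant under shifts to the left. On $D$ we have $|u|\ge cL$.

Substitution shows that

$$v^2=1/u(\tau),\qquad \sigma=G(\tau)(v^2-\mu),\qquad d\tau/d\theta=G(\tau)\tag{21}$$

solves (5), provided that

$$G_\tau=1/G-1-(3/u+\mu)G.$$

For $G=1+\chi$ this equation follows from

$$\chi(\tau)=\int_0^\infty e^{-r}\Big[\frac{\chi^2}{1+\chi}-\Big(\frac3u+\mu\Big)(1+\chi)\Big](\tau-r)\,dr .$$

The right-hand side is a contraction on the holomorphic functions on $D$ with $|\chi|\le C/L$. Its fixed point has period $\Pi'$ and depends holomorphically on $\mu$. As $\mu\to0$ it converges locally uniformly to the fixed point for $\mu=0$, because every iterate does so by dominated convergence.

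For $\mu\ne0$ we have $\operatorname{Re}\mu>0$, so $D$ contains a half plane on which $\operatorname{Re}(\mu\tau)\to-\infty$. There $G$ is a holomorphic function of $e^{4\mu\tau}$. Its limit is the root near $1$ of $1-G-4\mu G^2=0$, namely $1/(1+\lambda)$. Hence every primitive $\Theta$ of $1/G$ satisfies

$$\Theta(\tau+\Pi')=\Theta(\tau)+\Pi .\tag{22}$$

The root $v=u^{-1/2}$ also has period $\Pi'$, since $u\to1/\mu$ in that limit.

**C. Proof of Lemma 1.** For $\mu=0$, (21) gives a real solution near $\theta=-\infty$ with $0<\sigma<v$ and $v\to0$. The inequalities $\alpha>\beta>0$ persist in forward time, because $\sigma'>0$ at $\sigma=0$ and $\beta'>0$ at $\beta=0$.

Thus $v$ increases, and $\sigma'\ge v^2-\sigma$ keeps $\sigma$ away from zero. So $v$ eventually becomes large. Then $\alpha\ge v$ and $\alpha'\ge\alpha^2-\alpha/2$ force $\alpha$ to blow up at a finite time, which we take as $\theta=0$.

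From $\alpha'=\alpha^2+O(\alpha)$ and $\beta'\le\alpha/2$ we get $\alpha\sim-1/\theta$ and $\beta=O(\log(-\theta))$. The equations of part A now give $w=\theta+\theta^2/4+o(\theta^2)$ and show that $\beta+\frac12\log(-\theta)$ has a limit $\eta_0$. The solution satisfies (20), so it equals $U(\cdot,\eta_0)$.

Now consider any horizontal strip, far to the left. Cauchy's estimate gives $G_\tau=O(1/\tau)$, and hence $\sigma'=O(\tau^{-2})$. On the other hand $v'=2G(-4\tau)^{-3/2}$. So $\alpha'=v'+\sigma'$ and $\beta'=v'-\sigma'$ have positive real parts there. Integrating vertically from the real axis, we find $\operatorname{Im}\alpha,\operatorname{Im}\beta>0$ on the far left part of every horizontal line in the upper half plane.

Along such a line consider

$$\mathcal N=\frac{1+|\alpha|^2}{\operatorname{Im}\alpha}+\frac{1+|\beta|^2}{\operatorname{Im}\beta}.$$

In $\alpha'=(\alpha^2-\frac12\alpha)+\frac12\beta$, the bracket contributes to the derivative of the first fraction at most

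$$\frac{2|\alpha|+\frac12}{\operatorname{Im}\alpha}\le\frac32\,\frac{1+|\alpha|^2}{\operatorname{Im}\alpha}.$$

The term $\frac12\beta$ contributes at most

$$\frac{|\alpha||\beta|}{\operatorname{Im}\alpha}-\frac{|\alpha|^2\operatorname{Im}\beta}{2(\operatorname{Im}\alpha)^2}\le\frac{|\beta|^2}{2\operatorname{Im}\beta}.$$

The second fraction is treated in the same way, so $\mathcal N'\le2\mathcal N$. The sublevel sets of $\mathcal N$ are compact in the product of two upper half planes. The solution therefore exists along the whole line and keeps positive imaginary parts. It is holomorphic in $\theta$ because the flow of (5) is holomorphic. Reflection gives the lower half plane. ∎

**D. Proof of Lemma 2.** Choose $\phi_1>0$ with

$$\phi_1<\phi,\qquad \phi+\phi_1<\pi/2,\qquad \tfrac23\sin(\phi+\phi_1)<\sin\phi,$$

and let

$$\Sigma=\{R\le|\theta|\le\tfrac23T,\quad \phi-\phi_1\le\arg\theta\le\phi+\pi+\phi_1\}.$$

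For $\mu=0$ we put $T=\infty$. Each $\theta\in\Sigma$ has distance at least $c|\theta|$ from the half lines of part B.

Let $\tau_0(\theta)$ be the function belonging to $U_0$ in (21). Solve $d\tau/d\theta=G(\tau)$ with $\tau(-R)=\tau_0(-R)$, first along the negative axis and then along circular arcs. Since $|G-1|\le C/L$, for $R$ large we have

$$|\tau(\theta)-\theta|\le C|\theta|/L .\tag{23}$$

For $L$ large this keeps $\tau$ in $D$. So (21) defines a solution of (5) on all of $\Sigma$. There $|\mu\tau|\le C$, and hence

$$cL\le|u|\le C|\theta|,\qquad |\sigma|=|Ge^{4\mu\tau}/u|\ge c/|\theta|.$$

This proves (9).

Choose the sign of $v$ close to that of $U_0$ at $\theta=-R$. As $T\to\infty$, the initial value at $-R$ tends to that of $U_0$. By Lemma 1 and continuous dependence, the solution continues through the sector up to a fixed small distance from $0$ and converges to $U_0$ there. Since $(\theta,\eta)$ are local coordinates, it has the form $U(\theta-\theta_*,\eta_*)$. Here $(\theta_*,\eta_*)$ is holomorphic in $\Pi$ and tends to $(0,\eta_0)$.

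Finally let $\tau_\pm=\tau(\theta_*\pm\Pi/2)$. By (23), both $\tau_+$ and $\tau_-+\Pi'$ lie in the disc of radius $cT/4$ about $\Pi/2$, which is contained in $D$. On this disc $\Theta$ is injective, because $\operatorname{Re}(1/G)>0$. By (22), $\Theta$ takes the same value at the two points. Thus $\tau_+=\tau_-+\Pi'$. The periodicity of $v$ and $G$ now gives $U(\Pi/2,\eta_*)=U(-\Pi/2,\eta_*)$. ∎

# References

[1] B. Rumpf, H. Sauermann, *Bifurcations of two coupled classical spin oscillators*, arXiv:chao-dyn/9405011.

[2] T. Träxler, W. Just, H. Sauermann, *Dynamics of homogeneous magnetizations in strong transverse driving fields*, arXiv:chao-dyn/9501002.

[3] L. M. Pérez, O. J. Suarez, D. Laroze, H. L. Mancini, *Classical spin dynamics of anisotropic Heisenberg dimers*, Cent. Eur. J. Phys. 11 (2013).

[4] B. Wolba, O. Gomonay, V. P. Kravchuk, *Chaotic antiferromagnetic nano-oscillator driven by spin-torque*, arXiv:2104.09195.

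[5] M. Anand, *Nonlinear and chaotic dynamics of two dipolar-coupled anisotropic spins under periodic excitation*, arXiv:2610.30414.

[6] R. Cestnik, E. A. Martens, Phys. Rev. Lett. 132 (2024) 057201; S. A. Marvel, R. E. Mirollo, S. H. Strogatz, Chaos 19 (2009) 043104.

[7] A. B. Nordmark, J. Sound Vib. 145 (1991) 279.

[8] Q. Wang, L.-S. Young, *Toward a theory of rank one attractors*, Ann. of Math. 167 (2008) 349, Section 1.

[9] Q. Wang, L.-S. Young, *Nonuniformly expanding 1D maps*, Commun. Math. Phys. 264 (2006) 255.

[10] R. L. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., de Gruyter, 2012.

[11] A. Rantzer, *A dual to Lyapunov's stability theorem*, Systems Control Lett. 42 (2001) 161.

[12] W. de Melo, S. van Strien, *One-Dimensional Dynamics*, Springer, 1993, Section II.6.

[13] C. Pugh, M. Shub, Trans. Amer. Math. Soc. 312 (1989) 1; L.-S. Young, J. Stat. Phys. 108 (2002) 733.

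[14] S. Wiggins, *Global Bifurcations and Chaos*, Springer, 1988, Section 2.3.

[15] P. Collet, J.-P. Eckmann, *Iterated Maps on the Interval as Dynamical Systems*, Birkhäuser, 1980, Section III.1.

[16] A. A. Glutsyuk, *Confluence of singular points and the nonlinear Stokes phenomenon*, Trans. Moscow Math. Soc. 62 (2001) 49.
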